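\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}

\title[$p$-weights and iterated power maps]{$p$-weights, iterated power maps and the algebraic degree of MiMC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the monomials of a composition of $r$ maps $x\mapsto (x+c)^d$ with generic constants in characteristic $p$. For every $d\geq 2$ prime to $p$ we find their asymptotic density, and we determine the exact algebraic degree of the composition when $r$ is large. For the cube in characteristic $2$, that is for the cipher MiMC, we obtain the exact degree for every $r\geq 4$. This proves a conjecture of Bouvier, Canteaut and Perrin.
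\end{abstract}

\maketitle

\section{Introduction}

Our subject is the algebraic degree of iterated maps over a finite field $\F_q$ of characteristic $p$. The algebraic degree of a map from $\F_q$ to itself is the degree of its coordinate functions over $\F_p$. When the map is written as a polynomial of degree less than $q$, it is the largest $p$-weight (sum of base $p$ digits) of an exponent. It has been a basic invariant in cryptography since Lai \cite{lai} and Knudsen \cite{kn} introduced higher order differential attacks. The number of monomials plays a similar part in the interpolation attack of Jakobsen and Knudsen \cite{jk}. Attacks rest on upper bounds for these invariants, while security arguments need lower bounds.

\medskip

In 2016, Albrecht, Grassi, Rechberger, Roy and Tiessen proposed the cipher MiMC \cite{mimc}, which alternates translations and a power map $x\mapsto x^d$, usually the cube. After $r$ rounds the exponents are at most $d^r$, so that in characteristic $2$ the algebraic degree is at most $\log_2(d^r+1)$. Eichlseder et al.\ turned this linear growth into an attack on the full cipher \cite{egl}. Algorithms giving finer upper bounds for a given number of rounds of this and related ciphers can be found in \cite{chww}, \cite{lgb}.

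\medskip

The exact degree was investigated by Bouvier, Canteaut and Perrin \cite{bcp}. They described the exponents by a recursion on binary digits, and observed that some residue classes are always missing. For $p=2$, $d=3$ and $k_r=\lfloor r\log_2 3\rfloor$, they deduced the upper bound $2\lceil k_r/2\rceil-2$. They conjectured that it is attained for every $r\geq 4$, and more precisely that the exponent
$$\omega_r=\begin{cases}2^{k_r}-5&\text{if $k_r$ is odd,}\\ 2^{k_r}-7&\text{if $k_r$ is even}\end{cases}$$
always occurs. Combining an induction with computer calculations, they verified this for most values of $r$ up to $16265$. The difficult values of $r$ are those for which $3^r$ is only slightly larger than a power of $2$, since $\omega_r$ is then very close to the largest exponent.

\medskip

Here we prove this conjecture for all $r\geq 4$ (Theorem \ref{mimc}). The proof does not use the computations of \cite{bcp}. It relies on Rhin's bound for linear forms in $\log 2$ and $\log 3$, and on a short table that can be checked by hand.

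\medskip

We also treat every prime $p$ and every $d\geq 2$ prime to $p$. We define admissible integers by an explicit condition on their last digits, and show that almost all admissible integers up to $d^r$ are exponents after $r$ rounds. For $r$ large, the algebraic degree is exactly the largest $p$-weight of an admissible multiple of $d$ not exceeding $d^r$ (Theorem \ref{deg}). In particular it is $(p-1)r\log_pd+O(1)$, and the linear upper bound is always sharp up to an additive constant. All these results concern generic constants. They apply to a field $\F_q$ as long as $d^r<q$; we do not consider the later rounds, where the exponents have to be reduced modulo $q-1$.

\medskip

Section \ref{sec2} is combinatorial: we introduce the sets of exponents and give a criterion for an integer to belong to them. We deduce the general theorem on the degree in section \ref{sec3}. Section \ref{sec4} is devoted to MiMC.

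\section{The sets of exponents}\label{sec2}

Throughout, $p$ is a prime and $d\geq 2$ is an integer prime to $p$. Implied constants depend only on $p$ and $d$, and $v_p$ is the $p$-adic valuation.

For $x\in\Z_p$ we write $x=\sum_{a\geq 0}x[a]p^a$ with $0\leq x[a]\leq p-1$, and we call $x[a]$ the digit in position $a$. A digit is \emph{small} if it is less than $p-1$. We write $x\preceq y$ when $x[a]\leq y[a]$ for all $a$. The $p$-weight of $x\in\N$ is $\sigma_p(x)=\sum_a x[a]$.

\subsection{Admissible integers}

We first define our sets, following \cite{bcp}, and determine their union.

\begin{definition}\label{adm}
i/ Set $D_0=\{0,1\}$, and
$$D_{r+1}=\{x\in\N,~x\preceq dy\text{ for some }y\in D_r\}.$$

ii/ Define an integer $t$ and a set $\CC$ as follows.
\begin{itemize}
\item[(a)] If $p$ is odd and $d\equiv 1\bmod p$, or if $p=2$ and $d\equiv 1\bmod 4$, then $t=v_p(d-1)$ and $\CC=\{p^t-1\}$.
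\item[(b)] If $p=2$ and $d\equiv 3\bmod 4$, then $t=v_2(d+1)+1$ and $\CC=\{2,2^{t-1}+1\}$.
\item[(c)] If $d\not\equiv 1\bmod p$, then $t=0$ and $\CC=\{1\}$.
\end{itemize}

iii/ An integer $x\geq 0$ is {\rm admissible} if $x\preceq -c$ for some $c\in\CC$.
\end{definition}

\begin{remark}\label{easy}
i/ In case (a), $x$ is admissible when $x\equiv 0$ or $1\bmod p^t$. In case (b), it is admissible when $x[0]x[t-1]=0$. In case (c) there is no condition.

ii/ The integer $x$ is admissible if and only if $dx$ is. In case (b), this comes from the congruence $dx\equiv 2^{t-1}-x\bmod 2^t$ for odd $x$.

iii/ Every $c\in\CC$ satisfies $1\leq c\leq p^t$ and $d\nmid c$. In particular $-c$ has no small digit in a position $\geq t$.

iv/ We have $D_r\subset D_{r+1}$, and the largest element of $D_r$ is $d^r$.
\end{remark}

\begin{proposition}\label{union}
The union of the sets $D_r$ is the set of admissible integers.
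\end{proposition}

\begin{proof}
The elements of $D_r$ are admissible by Remark \ref{easy} ii/. Let $S$ be the closure of the union in $\Z_p$. For $x\in S$, the least residue of $x$ modulo any $p^n$ lies in the union. Thus the union is $S\cap\N$, and $y\preceq x\in S$ implies $y\in S$. Moreover $S$ contains $1$ and is stable under the closure $\Gamma$ of $\{d^n\}_{n\geq 0}$, which is a subgroup of $\Z_p^\times$. It remains to show that $-c\in S$ for $c\in\CC$.

In case (a) we have $-c\in 1+p^t\Z_p=\Gamma$. In case (b), $\Gamma$ consists of the classes of $1$ and $2^{t-1}-1$ modulo $2^t$, so it contains $\gamma=-1-2^{t-1}$. As $t\geq 3$, we have $-2\gamma=2+2^t\preceq\gamma$. Hence $-2\gamma\in S$, and $-2\in S$.

In case (c), $p$ is odd and $\Gamma$ contains the Teichm\"uller lift $\zeta$ of $d$, whose order $e$ satisfies $2\leq e\leq p-1$. We show by induction that $p^n-1\in S$. The set $S\cap\{1,\dots,p-1\}$ has the form $\{1,\dots,u\}$ and is stable under $\zeta$ modulo $p$. Its sum is therefore divisible by $p$, and $u=p-1$.

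Assume $p^n-1\in S$. For $i\in\Z/e\Z$, let $s_i\in S$ be the least residue of $-\zeta^i$ modulo $p^n$. The digits $a$ such that $s_i+ap^n\in S$ form an initial segment. Multiplication by $\zeta$ sends the segment for $i$ onto the segment for $i+1$, through an affine map of $\F_p$ with slope $\zeta$. So all segments are equal to the same $\{0,\dots,f-1\}$, and we want $f=p$. Suppose $f<p$. Then the affine maps fix the mean $(f-1)/2$, and the elements $s_i+p^n(f-1)/2$ form an orbit of $\zeta$ modulo $p^{n+1}$. Their sum vanishes modulo $p^{n+1}$. Writing $\sum s_i=mp^n$, with $0<m<e$, we obtain
$$2m+e(f-1)\equiv 0\bmod p.$$
This excludes $e=2$, $f=1$ and $f=p-1$. Thus $p\geq 5$, and the sum
$$\sum_{a=0}^{f-1}\Big(a-\frac{f-1}{2}\Big)^2=\frac{f(f^2-1)}{12}$$
is not zero in $\F_p$. But the affine maps both preserve this sum and multiply it by $\zeta^2\neq 1$, a contradiction.
\end{proof}

\subsection{Going back one round}

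To prove that $x\in D_r$, we raise some digits of $x$ until we get a multiple of $d$, divide by $d$, and repeat. We have to make sure that digits which can be raised remain available. Fix an integer $b\geq\max(2,t)$ with $p^b\geq 4d$, and set $\ell=db$.

\begin{definition}
An integer $x\geq 0$ is {\rm open at $h$} if it has at least $d-1$ small digits in the positions $[h,h+\ell)$.
\end{definition}

\begin{lemma}\label{frac}
Let $y,B,h,K\in\N$ be such that $d\nmid B$ and $|y-Bp^K/d|\leq p^h$. Then $y$ has a small digit among any $b$ consecutive positions in $[h,K)$. In particular $y$ is open at every $h'\in[h,K-\ell]$.
\end{lemma}

\begin{proof}
If there is no small digit in $[a,a+b)\subset[h,K)$, then $|y-Cp^{a+b}|\leq p^a$ for some integer $C$. Hence $|Bp^{K-a-b}/d-C|\leq 2p^{-b}<1/d$, and $d$ divides $B$.
\end{proof}

\begin{lemma}\label{step}
Let $x$ be admissible and open at $h\geq t$. Let $K\geq h+\ell$, and $B=\lfloor x/p^K\rfloor+1$. There is an admissible $y$ with $x\preceq dy$ and $dy<Bp^K$, such that

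i/ $y$ is open at every $h'\in[t,h-\ell]$;

ii/ if $d\nmid B$, then $y$ is also open at every $h'\in[h+\ell,K-\ell]$.
\end{lemma}

\begin{proof}
Choose $c\in\CC$ with $x\preceq -c$, so that $x\preceq Bp^K-c$. The subset sums of $d-1$ units of $\Z/d\Z$ fill this group, since each new unit enlarges the set of sums unless it is already full. Thus there is a set $J\subset[h,h+\ell)$ of positions of small digits of $x$ such that
$$Bp^K-c-\sum_{a\in J}p^a$$
is a multiple $dy$ of $d$. It is admissible, and $x\preceq dy$. We can write $dy=B'p^h-c$, and $d\nmid B'$ since $d\nmid c$. Then i/ follows from Lemma \ref{frac}, as $c\leq p^t$. Assertion ii/ follows from the same lemma, as $|dy-Bp^K|\leq p^{h+\ell}$.
\end{proof}

We call the passage from $x$ to $y$ with $K=h+\ell$ a \emph{plain step}. Then $0\leq dy-x<p^{h+\ell}$. If $h-m\ell\geq t$, we can make $m$ successive plain steps $x=x_0,x_1,\dots,x_m$, where $x_w$ is open at $h-w\ell$. The total increase of $d^wx_w$ along these steps is less than
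\begin{equation}\label{drift}
\sum_{w\geq 0}d^wp^{h+\ell-w\ell}\leq 2p^{h+\ell}.
\end{equation}

\subsection{Full intervals and the main criterion}

We now construct long intervals close to $d^i$ in which such a descent can end.

\begin{definition}
An interval $I=[Ap^k,(A+1)p^k)$, with $A,k\in\N$, is {\rm $i$-full} if $D_i$ contains every admissible $x\in I$ which is open at some $h\in[t,k-\ell]$.
\end{definition}

\begin{lemma}\label{grow}
Let $I$ be $i$-full of length $p^k$, and $1\leq m\leq k/\ell-4$. Then the real interval $d^mI$ contains an $(i+m)$-full interval of length $p^{k'}$, where $k'=k+\lfloor m\log_pd\rfloor-b$.
\end{lemma}

\begin{proof}
The length of $d^mI$ is at least $4dp^{k'}\geq(2d+3)p^{k'}$. So we can find $A'$ with $d\nmid A'+1$ and $[A'p^{k'},(A'+1+2d)p^{k'})\subset d^mI$. Set $I'=[A'p^{k'},(A'+1)p^{k'})$.

Let $x\in I'$ be admissible and open at $h\in[t,k'-\ell]$. Lemma \ref{step} with $K=k'$ gives $y$ with $x\preceq dy\in I'$. This $y$ is open at $h_1=k'-\ell$ if $h\leq k'-2\ell$, and at $h_1=k'-3\ell$ otherwise. Since $k'\geq(m+3)\ell$ and $\log_pd\leq b\leq\ell$, we have
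$$t\leq h_1-(m-1)\ell\leq k'-m\ell\leq k-\ell.$$
After $m-1$ plain steps from $y$ we get an admissible $z$ which is open at $h_1-(m-1)\ell$. From (\ref{drift}) we have $0\leq d^mz-dy<2dp^{k'}$, whence $z\in I$. Thus $z\in D_i$, and $x\in D_{i+m}$.
\end{proof}

\begin{lemma}\label{top}
There is a constant $C$ with the following property. For all integers $u\geq 1$ and $i\geq u+C$, the interval $[d^i(1-d^{-u}),d^i)$ contains an $i$-full interval of length at least $d^{i-u}i^{-C}$.
\end{lemma}

\begin{proof}
Choose $k_0\geq 5\ell$ and $\gamma>1$ such that, for $k\geq k_0$, the largest value of $m$ allowed in Lemma \ref{grow} gives $k'\geq\gamma k$. By Proposition \ref{union}, there is a $j$ with $d^j\geq p^{k_0}$ such that $D_j$ contains all admissible integers less than $p^{k_0}$. Choose $T$ with $p^T>d^j$, and let $u'=u+O(1)$ be the least integer $\geq u$ with $d^{u'}\equiv 1\bmod p^T$. We have
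$$d^s(d^{u'}-1)+D_s\subset D_{u'+s}\qquad(0\leq s\leq j).$$
This is clear for $s=0$. It follows in general by induction, since the first summand is a multiple of $p^T$ and the elements of $D_s$ are less than $p^T$. Hence the interval of length $p^{k_0}$ starting at $d^j(d^{u'}-1)$ is $(u'+j)$-full.

Now apply Lemma \ref{grow} repeatedly with the largest possible $m$, except for the last application, where we choose $m$ so as to arrive at the index $i$. As $k$ grows geometrically, there are $O(\log i)$ applications. Each of them multiplies the length by at least $d^mp^{-b-1}$, and the result follows.
\end{proof}

We can now prove the criterion.

\begin{proposition}\label{crit}
Let $r$ be large enough, and $\nu=r\log_pd$. Every admissible integer $x\leq d^r(1-d^{-r^{1/3}})$ which is open at some $h\in[\nu/4,3\nu/4]$ belongs to $D_r$.
\end{proposition}

\begin{proof}
Set $W=\lfloor r^{3/4}\rfloor$. Let $I$ be the $(r-W)$-full interval given by Lemma \ref{top} for $u=\lceil r^{1/3}\rceil$. Denote by $\beta$ the midpoint of $d^WI$ and by $\lambda$ its length. We have $x<\beta<d^r$ and $\log(d^r/\lambda)=O(r^{1/3})$. In particular $\rho:=2p^{h+\ell}$ is $o(\lambda)$.

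We construct admissible integers $x=x_0,\dots,x_W$, with $x_w\preceq dx_{w+1}$ and $x_w$ open at $h-w\ell$. Put $g_w=\beta-d^wx_w$, and call the stage $w$ \emph{active} if $g_w\geq\lambda/4$. At an active stage define $K_w$ by
$$p^{K_w-1}\leq g_w/d^w<p^{K_w},$$
so that $K_w=\nu-o(\nu)$. If $x_w$ has a small digit in $[K_w-2b,K_w)$, we add $1$ to one such digit, and call this a \emph{jump}. A jump affects neither admissibility nor openness at $h-w\ell$. It multiplies $g_w$ by a factor in $[0,1-p^{-2b}]$. At every stage, after the jump if there is one, we get $x_{w+1}$ by a plain step.

The sequence $g_w$ is non increasing, and by (\ref{drift}) the plain steps lower it by less than $\rho$ in total. Thus $g_w\geq-\rho$ for all $w$, and there are $O(r^{1/3})$ jumps.

Consider an active stage $w$ without a jump, and set $K=K_w$. Then $x_w=Bp^K-v$, with $0<v\leq p^{K-2b}$ and $1\leq B\leq d^r/g_w+1$. Write $B=d^{s-1}B'$ with $d\nmid B'$; we have $s=O(r^{1/3})$. Assume that $w+s<W$ is active, and that there is no jump at the stages $w,\dots,w+s-1$. Then $g_{w+s}\geq g_w-\rho$, and since $b\geq 2$ we get
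$$\Big|x_{w+s}-\frac{B'p^K}{d}\Big|\leq\frac{\max(\rho,p^{1-2b}g_w)}{d^{w+s}}\leq\frac{p^{-b}g_{w+s}}{d^{w+s}}\leq p^{K_{w+s}-b}.$$
As $K_{w+s}\leq K$, Lemma \ref{frac} gives a small digit of $x_{w+s}$ in $[K_{w+s}-b,K_{w+s})$. So there is a jump at the stage $w+s$.

It follows that there are only $O(r^{2/3})$ active stages, and $-\rho\leq g_W<\lambda/4$. Hence $x_W\in I$. The length of $I$ is $p^{\nu-o(\nu)}$, and $x_W$ is open at $h-W\ell\in[t,3\nu/4]$. Therefore $x_W\in D_{r-W}$, and $x\in D_r$.
\end{proof}

\section{The degree of iterated power maps}\label{sec3}

Let $c_0,c_1,\dots$ be indeterminates over $\F_p$. Define $F_0(X)=X+c_0$ and $F_{r+1}(X)=F_r((X+c_{r+1})^d)$, that is
$$F_r(X)=(\cdots((X+c_r)^d+c_{r-1})^d+\cdots+c_1)^d+c_0.$$
The link with the preceding section is the following lemma (\emph{cf.} \cite{bcp} for $p=2$).

\begin{lemma}\label{supp}
The coefficient of $X^x$ in $F_r$ is non zero if and only if $x\in D_r$.
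\end{lemma}

\begin{proof}
If $F_r=\sum a_yX^y$, the coefficient of $X^x$ in $F_{r+1}$ is $\sum_y a_y\binom{dy}{x}c_{r+1}^{dy-x}$. Distinct $y$ give distinct powers of $c_{r+1}$. By Lucas' theorem, the binomial coefficient is non zero modulo $p$ exactly when $x\preceq dy$.
\end{proof}

\begin{definition}
The {\rm generic algebraic degree} after $r$ rounds is
$$\delta_{p,d}(r)=\max\{\sigma_p(x),~x\in D_r\}.$$
\end{definition}

\begin{remark}\label{spec}
Let $q>d^r$ be a power of $p$, and specialise the $c_i$ in $\F_q$. The resulting map of $\F_q$ has algebraic degree at most $\delta_{p,d}(r)$. The coefficients of $F_r$ have total degree at most $d^r$ in the $c_i$. By the Schwartz--Zippel lemma, equality holds for a proportion at least $1-d^r/q$ of the choices of constants.
\end{remark}

\begin{theorem}\label{deg}
i/ For all sufficiently large $r$ we have
$$\delta_{p,d}(r)=\max\{\sigma_p(x),~x\text{ admissible},~d\mid x,~x\leq d^r\}.$$
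In particular $\delta_{p,d}(r)=(p-1)r\log_pd+O(1)$.

ii/ The number of monomials of $F_r$, as a polynomial in $X$, is asymptotic to $\kappa d^r$. Here $\kappa$ is $2p^{-t}$, $3/4$ or $1$ in the cases (a), (b), (c) of Definition \ref{adm} respectively.
\end{theorem}

\begin{proof}
Any element of $D_r$ is $\preceq dy$ for some $y\in D_{r-1}$, so $\delta_{p,d}(r)$ is at most the right hand side in i/. Let $x$ attain this maximum, and let $n$ be the number of digits of $d^r$. For $c\in\CC$ and a suitable $J\subset[t,t+d-1)$, the integer $p^{n-1}-c-\sum_{a\in J}p^a$ is an admissible multiple of $d$. Hence $\sigma_p(x)\geq(p-1)n-e$ for some integer $e=O(1)$, and $x$ has at most $e$ small digits in $[0,n)$. We shall modify $x$ so that Proposition \ref{crit} applies to $x/d$.

For $r$ large, there is an $h\in[n/3,2n/3]$ such that $x$ has no small digit in $[h,h+\ell+d)$. Write $x=Bp^{h+\ell}-v$ with $0<v\leq p^h$, and choose $c\in\CC$ with $x\preceq-c$. Suppose that $d$ divides $v$. Then $v\neq c$, and $x[a]<(-c)[a]$ for some $a<h$. Choose $a'\in[h+\ell,h+\ell+d)$ with $p^{a'}\equiv p^a\bmod d$. The integer $x+p^a-p^{a'}$ is a smaller admissible multiple of $d$ with the same weight, for which $v$ is replaced by $v-p^a$. Thus we may assume $d\nmid v$, that is $d\nmid B$. Then $x/d$ is open at $h$ by Lemma \ref{frac}.

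Next we show that $x$ is not too close to $d^r$, by the method of Stewart \cite{st}. From the theory of linear forms in logarithms \cite{bw}, there is a constant $C$ such that
\begin{equation}\label{baker}
|d^r-Ap^k|\geq d^r\exp(-C\log(3A)\log r)
\end{equation}
for all integers $r\geq 2$, $A\geq 1$ and $1\leq k\leq n$; note that the left hand side is not zero. Put $L_j=\lceil\log r\rceil^{2j}$. For some $0\leq j\leq e$, the integer $x$ has no small digit in $[n-L_{j+1},n-L_j)$. Then $|x-Ap^{n-L_j}|\leq p^{n-L_{j+1}}$ with $1\leq A\leq p^{L_j}$. For $r$ large this is less than half of the lower bound in (\ref{baker}), and
$$d^r-x\geq d^r\exp\big(-O((\log r)^{2e+1})\big).$$
Proposition \ref{crit} now gives $x/d\in D_{r-1}$. Hence $x\in D_r$, and i/ is proved.

For ii/, the admissible integers have density $\kappa$. There are $\gg r$ disjoint ranges $[h,h+\ell)$ with $h$ as in Proposition \ref{crit}, so only $o(d^r)$ integers less than $p^n$ are open at none of these $h$. We conclude with that proposition and Lemma \ref{supp}.
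\end{proof}

The maximum in the theorem can be made explicit for Mersenne exponents.

\begin{corollary}\label{mers}
Let $d=2^j-1$ with $j\geq 2$, and $k=\lfloor r\log_2d\rfloor$. For $r$ large we have $\delta_{2,d}(r)=j\lfloor(k-1)/j\rfloor$.
\end{corollary}

\begin{proof}
Set $w=j\lfloor(k-1)/j\rfloor$. The integer $2(2^w-1)<2^k$ is an admissible multiple of $d$ of weight $w$. Conversely let $x\leq d^r$ be an admissible multiple of $d$. Recall that positive multiples of $2^j-1$ have weight at least $j$. If $j\nmid k$, we have $w+j\geq k+1$. Applying this fact to $2^{w+j}-1-x$, we get $\sigma_2(x)\leq w$. If $j\mid k$, choose $a\in\{0,j\}$ with $x[a]=0$. We apply it to $2^{k+1}-1-2^a-x$, which is positive for $r$ large by (\ref{baker}), and get $\sigma_2(x)\leq k-j=w$.
\end{proof}

\section{The exact degree of MiMC}\label{sec4}

From now on $p=2$ and $d=3$. An encryption with $r$ rounds of MiMC is a specialisation of $F_r$, the key being absorbed in the constants. In \cite{bcp} the first translation is omitted, which does not change the algebraic degree; the set of exponents is then $3D_{r-1}$. Set
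$$\alpha=\log_23,\qquad k_r=\lfloor r\alpha\rfloor,\qquad\theta_r=2^{k_r}/3^r,\qquad\tau_r=3^r/16.$$
We have to replace the estimates of section \ref{sec2} by explicit ones. We begin by removing the last four digits.

\begin{definition}
i/ Let $G_i$ be the set of $j\in\N$ such that $16j+3$ and $16j+9$ are in $D_i$.

ii/ A positive integer $N$ is {\rm $i$-reached} if $3\nmid N$ and $\lfloor N/3\rfloor\in G_{i-1}$.

iii/ A {\rm block at time $i$} is a real open interval $(M-2^s,M)$, where $2^s\mid M$ and $M-1\in G_i$.
\end{definition}

\begin{lemma}\label{basic}
i/ If $j'\preceq j\in G_i$, then $j'\in G_i$. In particular, if $(M-2^s,M)$ is a block at time $i$, then $G_i$ contains all integers in $[M-2^s,M)$.

ii/ If $16j+3\in D_i$, then $3j\in G_{i+1}$. If $16j+9\in D_i$, then $3j+1\in G_{i+1}$. In particular, if $N$ is $i$-reached, then $N-1\in G_i$.

iii/ If $r\geq 4$ and $N_r:=2^{k_r-4}$ is $r$-reached, then $\omega_r\in 3D_{r-1}$.
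\end{lemma}

\begin{proof}
Part i/ is clear. For ii/, we use $1\preceq 3\preceq 11$, $9\preceq 11$, and the identities
$$3(16j+1)=48j+3,\quad 3(16j+3)=48j+9,\quad 3(16j+9)=16(3j+1)+11.$$
Finally, with $j=\lfloor N_r/3\rfloor$, we have $\omega_r=3(16j+9)$ for odd $k_r$, and $\omega_r=3(16j+3)$ for even $k_r$.
\end{proof}

The next lemma carries a block over several rounds. The idea of deducing the exponent $\omega_r$ from an exponent of large weight in an earlier round is already the basis of the induction in \cite{bcp}.

\begin{lemma}\label{rule}
Let $(M-2^s,M)$ be a block at time $i$, and $m\geq 1$ with $2m-1\leq s$. If $N$ is prime to $3$ and divisible by $2^{2m-1}$, and if $N/3^m$ lies in the block, then $N$ is $(i+m)$-reached.
\end{lemma}

\begin{proof}
We use induction on $m$, under the weaker assumption that $2^a\mid N$ and $N\equiv-2^a\bmod 3$ for some $a\in[2m-2,s]$. It holds here for $a=2m-2$ or $a=2m-1$. The case $m=1$ is Lemma \ref{basic} i/.

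Let $m\geq 2$. If the integer $(N+2^a)/3$ is prime to $3$, set $e=a$; otherwise set $e=a-2$. Then $N'=(N+2^e)/3$ is prime to $3$. It satisfies the divisibility and the congruence above with an exponent $a'\in\{a-1,a-2\}$ in the first case, and with $a'=a-2$ in the second. Moreover $N'$ is the least multiple of $2^e$ greater than $N/3$. Thus $\lfloor N/3\rfloor\preceq N'-1$ and $N'\leq 3^{m-1}M$, and this inequality is strict since $3\nmid N'$. By induction $N'$ is $(i+m-1)$-reached. Hence $G_{i+m-1}$ contains $N'-1$, and also $\lfloor N/3\rfloor$.
\end{proof}

If we give up a small margin, there is no longer any limit on the number of rounds.

\begin{lemma}\label{persist}
Let $(M-2^s,M)$ be a block at time $i$, and $i'\geq i$ an integer with $2(i'-i)-1\leq s$. Let $r>i$, and let $N$ be prime to $3$ and divisible by $2^r$. If
$$\frac{M-2^s}{\tau_i}<\frac{N}{\tau_r}<\frac{M}{\tau_i}-96\Big(\frac23\Big)^{i'},$$
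then $N$ is $r$-reached.
\end{lemma}

\begin{proof}
We use induction on $r$, replacing $96(2/3)^{i'}$ by the smaller quantity $\sum_{i'<w\leq r}48(2/3)^w$. Note that $2^s\leq M\leq 3^i$. If $r\leq i'$, then $m=r-i$ satisfies $2m-1\leq s<2i$. Thus $2m-1\leq r$, and Lemma \ref{rule} applies.

Let $r>i'$, and let $M_1$ be the least multiple of $2^r$ greater than $N/3$. Set $m=\min(v_3(M_1)+1,r-i)$ and $N'=M_1/3^{m-1}$. Then $2^r\mid N'$, and
$$\frac{N}{\tau_r}<\frac{N'}{\tau_{r-m}}<\frac{N}{\tau_r}+48\Big(\frac23\Big)^r.$$
We get $N'-1\in G_{r-m}$, from Lemma \ref{basic} i/ if $r-m=i$, and by induction otherwise. So $(N'-2^r,N')$ is a block at time $r-m$, and it contains $N/3^m$. Finally $3^{m-1}2^r\leq M_1<3^{r-1-i}M\leq 3^{r-1}$ gives $2m<r$, and we conclude with Lemma \ref{rule}.
\end{proof}

\begin{example}\label{table}
For each column of the two arrays below, $((A-1)2^s,A2^s)$ is a block at time $i$. Except for the first columns, $A2^s$ is moreover shown to be $i$-reached.
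$$\begin{array}{c|cccccc}
i&6&7&9&12&16&24\\ \hline
A&23&17&19&1&5&1\\
s&1&3&6&15&19&34
\end{array}$$
$$\begin{array}{c|ccccccc}
i&13&14&16&18&23&30&32\\ \hline
A&24911&18683&84073&47291&89779&749&421\\
s&2&4&5&9&16&34&38
\end{array}$$
The first columns come from Lemma \ref{basic} ii/. Indeed $3^5=16\cdot 15+3$ gives $45\in G_6$, while $3^{11}=16\cdot 11071+11$ gives $11071\in G_{11}$, then $33214\in G_{12}$ and $99643\in G_{13}$. Each further column $(i+m,A',s')$ follows from its predecessor $(i,A,s)$ by Lemma \ref{rule}, since
$$3\nmid A',\qquad 2m-1\leq s\leq s',\qquad\lfloor A'2^{s'-s}/3^m\rfloor=A-1.$$
\end{example}

We shall also use Rhin's inequality \cite[p.~160]{rh}: for integers $u_1,u_2$ with $H=\max(|u_1|,|u_2|)\geq 2$,
\begin{equation}\label{rhin}
|u_1\log 2+u_2\log 3|\geq H^{-13.3}.
\end{equation}

\begin{proposition}\label{reach}
For every $r\geq 4$, the integer $N_r=\theta_r\tau_r$ is $r$-reached.
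\end{proposition}

\begin{proof}
\emph{First case: $r\leq 52$.} From $27\in D_3$ we get $1\in G_3$, then $2,3\in G_4$ and $10\in G_5$. From $16\cdot 14+3\preceq 3^5$ we get $42\in G_6$. This settles $r=4,5,6,7$, and Example \ref{table} settles $r=12,24$. Apply Lemma \ref{rule} to the block $(0,N_i)$: the result for $i$ implies the result for $r>i$ as soon as $\theta_r<\theta_i$ and $2(r-i)+3\leq k_i$. For each remaining $r\leq 52$, these conditions hold with $i$ the largest of $7,12,19,24,36$ which is less than $r$.

\medskip

\emph{Second case: $r\geq 53$ and $\theta_r<0.99996$.} Here $2^r$ divides $N_r$. Divided by $\tau_i$, the last two blocks of Example \ref{table} are
$$(0.998628\ldots,\,0.999963\ldots)\quad\text{and}\quad(0.996848\ldots,\,0.999221\ldots).$$
We apply Lemma \ref{persist} to them with $i'=47$, for which $96(2/3)^{i'}<10^{-6}$. This gives the result when $0.997<\theta_r<0.99996$. In particular it gives the result for $r=53$, since $\theta_{53}=0.99791\ldots$ The same lemma, for the block $(0,N_{53})$ and $i'=53$, then covers all $r>53$ with $\theta_r\leq 0.997$.

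\medskip

\emph{Third case: $\theta_r\geq 0.99996$.} We first show that $r\geq 16266$. Set $\xi=665\alpha-1054=6.297\ldots\times 10^{-5}$, and let $z$ be the least residue of $1054r$ modulo $665$. If $r<16266$, then $z+r\xi<665$: we have $r\xi<2$, and $z=664$ forces $r\equiv 306\bmod 665$, hence $r\leq 15601$ and $r\xi<1$. The fractional part of $r\alpha$ is then $(z+r\xi)/665\geq\xi$, and $\theta_r\leq 2^{-\xi}<0.99996$.

Thus $L:=\log_2r>13.98$. Set $\varepsilon=1-\theta_r$. From $\varepsilon\geq(r\alpha-k_r)/2$ and (\ref{rhin}) we get
$$\log_2(1/\varepsilon)\leq 1+13.3\log_2(1.6r)\leq 14.1L.$$
We shall construct a long block between $\theta_r$ and $1$, then go back from $N_r$ to this block.

Let $i_0\geq 11$ be the least integer congruent to $3$ modulo $4$ with $\tau_{i_0}>71/\varepsilon$. We have $3^{i_0-4}=16j+11$ with $j\in G_{i_0-4}$. So $G_{i_0}$ contains $81j+y$ for every subset sum $y$ of $\{1,3,9,27\}$, and these sums meet all classes modulo $8$. We obtain a block $(M_0-2^{s_0},M_0)$ at time $i_0$, with $s_0=3$ and $\tau_{i_0}-55<M_0<\tau_{i_0}$. Given a block $(M_n-2^{s_n},M_n)$ at time $i_n$, set
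$$m_n=\lfloor(s_n+1)/2\rfloor,\qquad i_{n+1}=i_n+m_n,\qquad s_{n+1}=s_n+\lfloor m_n\alpha\rfloor-1.$$
The dilation of this block by $3^{m_n}$ contains two consecutive multiples of $2^{s_{n+1}}$. Let $M_{n+1}$ be one of them which is prime to $3$. By Lemma \ref{rule}, $(M_{n+1}-2^{s_{n+1}},M_{n+1})$ is a block at time $i_{n+1}$.

The sequence $s_n$ begins with $3,5,8,13,23$, and afterwards $s_{n+1}\geq 1.79s_n-2\geq 1.7s_n$. Thus $s_n\geq 2.6\cdot 1.7^n$. The relative lengths $\eta_n=2^{s_n}/\tau_{i_n}$ satisfy $\eta_n/4<\eta_{n+1}<\eta_n/2$, and $\tau_{i_0}\leq 81\cdot 71/\varepsilon$. Hence
\begin{equation}\label{eta}
\eta_n\geq 2^{-10-2n}\varepsilon,\qquad\theta_r<\frac{M_0-16}{\tau_{i_0}}<\frac{M_n}{\tau_{i_n}}-\eta_n,\qquad\frac{M_n}{\tau_{i_n}}<1.
\end{equation}

Suppose that $n\leq 0.8L$ and $s_n<i_n+4$. As $s_n=\alpha i_n-4+\log_2\eta_n$, we get $(\alpha-1)i_n<15.7L+18$, whence $i_n<30L$ and $s_n<31L$. The last inequality is false for $n=\lfloor 0.8L\rfloor\geq 11$. So the least $n$ with $s_n\geq i_n+4$ satisfies $1\leq n\leq 0.8L$, and $i_n=i_{n-1}+m_{n-1}\leq 46L$. Fix this $n$, and set $\eta=\eta_n$, $\gamma=M_n/\tau_{i_n}-\eta/2$. We have
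\begin{equation}\label{round}
\eta\tau_w\geq 2^{w+4}\qquad(w\geq i_n),
\end{equation}
and in particular $96(2/3)^{i_n}<\eta/2$. By Lemma \ref{persist} with $i'=i_n$, an integer $N$ prime to $3$ is $w$-reached as soon as
\begin{equation}\label{goal}
w>i_n,\qquad 2^w\mid N,\qquad 0<\gamma-N/\tau_w<\eta/2.
\end{equation}

Consider triples $(N,w,s)$ such that $3\nmid N$, $2^s\mid N$, $s\geq w$, and $R:=\gamma\tau_w-N$ lies in $(0,2^{s+1}]$. By (\ref{eta}), $(N_r,r,k_r-4)$ is such a triple, with $R/\tau_r<\varepsilon$. Take one with $w>i_n$ and $R/\tau_w\geq\eta/2$. Let $a$ be the largest integer with $2^a<R$ and $2^a\equiv-N\bmod 3$. Then $a\leq s$, and from (\ref{round})
$$2^a\geq R/4\geq\eta\tau_w/8>2^w.$$
Write $N+2^a=3^mN'$ with $3\nmid N'$. Then $(N',w-m,a)$ is again such a triple, with $R'=(R-2^a)/3^m$, and $R'/\tau_{w-m}\leq\frac34R/\tau_w$. From $3^m2^a\leq N+2^a<\tau_w$ we deduce
$$2m<w<a,\qquad m<\log_3(8/\eta)\leq(15.7L+13)/\alpha<10.6L.$$
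By Lemma \ref{rule}, applied to $(N'-2^a,N')$, the integer $N$ is $w$-reached if $N'$ is $(w-m)$-reached.

Starting from $(N_r,r,k_r-4)$, we repeat this operation as long as possible. It is performed at most
$$1+\log_{4/3}(2\varepsilon/\eta)\leq 1+2.41(11+1.6L)<5.9L$$
times. Since $63L^2+46L<r$ for $r\geq 16266$, the index $w$ always remains greater than $i_n$. So the process stops at a triple satisfying (\ref{goal}), and $N_r$ is $r$-reached.
\end{proof}

We deduce the conjecture of Bouvier, Canteaut and Perrin.

\begin{theorem}\label{mimc}
For every $r\geq 4$ we have $\omega_r\in 3D_{r-1}$, and
$$\delta_{2,3}(r)=2\lceil k_r/2\rceil-2.$$
When $3^r<2^n$, this is the largest algebraic degree of $r$ rounds of MiMC over $\F_{2^n}$, and it is attained for a proportion at least $1-3^r/2^n$ of the choices of constants.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{reach} and Lemma \ref{basic} iii/. The weight of $\omega_r$ is $k_r-1$ for odd $k_r$ and $k_r-2$ for even $k_r$, which gives the lower bound.

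The upper bound is due to \cite{bcp}; here is a short proof. Set $k=k_r$, and let $x\leq 3^r$ be an admissible multiple of $3$. Then $x[a]=0$ for some $a\in\{0,2\}$, and $\sigma_2(x)\leq k$. If $\sigma_2(x)=k$, then $2^{k+1}-5\leq 3^r$, and reducing modulo $8$ we find $3^r=2^{k+1}-5$. Modulo $64$ this gives $r\equiv 11\bmod 16$. Then $2^{k+1}\equiv 12\bmod 17$, which is impossible. If $\sigma_2(x)=k-1$, then $x=2^{k+1}-1-2^a-2^{a'}$ for some $a'$, and this is prime to $3$ when $k$ is even.

The last assertion is Remark \ref{spec}.
\end{proof}

\begin{remark}
For $r\geq 4$, the degree stays constant from round $r$ to round $r+1$ (a {\rm plateau} in the terminology of \cite{bcp}) exactly when $k_r$ is odd and $k_{r+1}=k_r+1$. This means that $r\alpha$ lies in $[1,3-\alpha)$ modulo $2$. Since $\alpha$ is irrational, the plateaus have density $1-\alpha/2=0.2075\ldots$
\end{remark}

\end{document}
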